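\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bbm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\TwoCat}{2\mathrm{Cat}}
\newcommand{\DblCat}{\mathrm{DblCat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
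\newcommand{\bfH}{\mathbf{H}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\two}{\mathbbm{2}}
\newcommand{\vtwo}{\mathbb{V}\mathbbm{2}}
\newcommand{\Eadj}{E_{\mathrm{adj}}}
\newcommand{\Cinv}{C_{\mathrm{inv}}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\bd}[4]{({#1}\;{}^{#2}_{#3}\;{#4})}

\title[The 2Cat-inspired model structure via deformation retracts]{The 2Cat-inspired model structure for double categories via deformation retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Moser, Sarazola, and Verdugo that the category of double categories has a model structure, right-induced from two copies of Lack's model structure on $2$-categories, whose weak equivalences are the double biequivalences. We regard a double category as a category object in $2$-categories, which yields a notion of homotopy, and observe that the generating trivial cofibrations are strong deformation retracts. The proof needs no Gray tensor product, no monoidality of Lack's model structure, and no verification of path object axioms.
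\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Each kind of categorical structure comes with a notion of equivalence, and a good test of such a notion is whether it fits into a model structure in the sense of Quillen \cite{Quillen}. Equivalences of categories pass this test. So do biequivalences of $2$-categories, by work of Lack \cite{Lack2Cat,LackBicat}.

Double categories have morphisms in two directions, and there are correspondingly several useful ways to compare them. Model structures on the category $\DblCat$ were first built by Fiore, Paoli, and Pronk \cite{FPP} and by Fiore and Paoli \cite{FP}. Moser, Sarazola, and Verdugo \cite{MSV} then found one that extends Lack's homotopy theory along the horizontal embedding $\bH\colon\TwoCat\to\DblCat$. They attach two $2$-categories to a double category $\bA$: the $2$-category $\bfH\bA$ of objects and horizontal morphisms, and the $2$-category $\cV\bA$ of vertical morphisms and squares. Their main theorem, \cite[Theorem A]{MSV}, is the following; we prove it as Theorem~\ref{thm:main}.

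\begin{theoremA}[Moser--Sarazola--Verdugo]\label{thm:A}
Give both factors of $\TwoCat\times\TwoCat$ the Lack model structure. Then $\DblCat$ admits the model structure right-induced along the adjunction
\[
\begin{tikzcd}[column sep=huge]
\TwoCat\times\TwoCat \arrow[r,shift left=2,"\bH\sqcup\bL"] \arrow[r,phantom,"\scriptstyle\bot"] & \DblCat. \arrow[l,shift left=2,"{(\bfH,\cV)}"]
\end{tikzcd}
\]
Its weak equivalences are the double biequivalences, and its fibrations are the double fibrations.
\end{theoremA}

The proof in \cite[\S3]{MSV} is a path object argument, in the form developed in \cite{HKRS,GKR}. It is brief because it rests on two substantial theorems. The path object is an internal hom for B\"ohm's symmetric monoidal closed structure on $\DblCat$ \cite{Bohm}, and the symmetry is used to compute its image under $\cV$. The path object axioms are then deduced from Lack's theorem that $\TwoCat$ is a monoidal model category for the Gray tensor product \cite[Theorem 7.5]{Lack2Cat}. Later work does not, to our knowledge, offer another route to Theorem~\ref{thm:A}. The transfer theorem of \cite{GMSV} again requires path objects. The model structures of \cite{WHI,DCE} have different trivial fibrations, which are full on vertical morphisms.

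We use neither of those two theorems, nor any substitute for them. Instead we make two observations.
\begin{enumerate}[label=(\roman*)]
\item The $2$-categories $\cV\bA\rightrightarrows\bfH\bA$ form a category object in $\TwoCat$. Any limit-preserving functor $\TwoCat\to\Cat$ therefore turns them into a new double category. Taking the category of adjoint equivalences gives a double category of paths in $\bA$, with no axioms left to check.
\item It is enough to construct homotopies on the targets of Lack's two generating trivial cofibrations. In these $2$-categories any two parallel morphisms are related by exactly one $2$-cell, so every coherence condition holds automatically.
\end{enumerate}
The generating trivial cofibrations of $\DblCat$ are thus strong deformation retracts. This property passes formally to pushouts, and it implies the definition of a double biequivalence by inspection. Apart from standard facts about $\DblCat$, we quote only the existence of Lack's model structure with its generators, which the statement presupposes, and Kan's transfer criterion.

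Some ingredients are borrowed. Proving acyclicity by pushing out deformation retracts is the classical method for topological spaces \cite[\S2.4]{Hovey}; see \cite{Isaev} for their role in model categories where all objects are fibrant. Squares commuting up to an invertible $2$-cell are the usual means of describing homotopies of $2$-functors, as in \cite{Lack2Cat}, and our double category of paths stands in for the path object of \cite{MSV}. Finally, the explicit description of the weak equivalences and fibrations is proved in Section~\ref{sec:char} by a condensed form of the argument in \cite[\S5.1]{MSV}. What is new is the existence proof in Section~\ref{subsec:construct}. We do not revisit the further results of \cite{MSV}, such as the enrichment and the Whitehead theorem.

\section{Double categorical preliminaries}\label{sec:prelim}

This section fixes notation and recalls the functors $\bfH$ and $\cV$ of \cite{MSV}. A reader who knows them needs only Remark~\ref{rmk:conj} and Lemma~\ref{lem:internal}.

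\begin{defn}
A \textbf{double category} $\bA$ is a category object $\bA_1\rightrightarrows\bA_0$ in $\Cat$. The category $\bA_0$ consists of the \emph{objects} and \emph{horizontal morphisms} of $\bA$, and $\bA_1$ of its \emph{vertical morphisms} and \emph{squares}. A \textbf{double functor} is a morphism of category objects.
\end{defn}

\begin{notation}
We write $\alpha\colon\bd{u}{a}{b}{v}$ for a square with left side $u$, top $a$, bottom $b$, and right side $v$. It is a morphism $u\to v$ of $\bA_1$. Horizontal composition is written by juxtaposition, with identities $\id$. Vertical composition is written $\beta\bullet\alpha$, where $\alpha$ is on top, with identities $e_A$ and $e_a$. We also use $\bullet$ for vertical composition of $2$-cells. The functor $U\colon\TwoCat\to\Cat$ forgets $2$-cells.
\end{notation}

Double categories are the models of a finite limit theory. Hence $\DblCat$ is locally presentable, and its limits and filtered colimits are computed on the four sets of cells. Limits in $\Cat$ and $\TwoCat$ are likewise computed on cells.

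\begin{defn}
Let $\bA$ be a double category.
\begin{enumerate}[label=(\roman*)]
\item The $2$-category $\bfH\bA$ has underlying category $\bA_0$. Its $2$-cells $a\Rightarrow a'$ are the squares with boundary $\bd{e_A}{a}{a'}{e_B}$.
\item The $2$-category $\cV\bA$ has underlying category $\bA_1$. A $2$-cell from $\alpha\colon\bd{u}{a}{b}{v}$ to $\alpha'\colon\bd{u}{a'}{b'}{v}$ is a pair $(\sigma,\tau)$ of $2$-cells $\sigma\colon a\Rightarrow a'$ and $\tau\colon b\Rightarrow b'$ of $\bfH\bA$ such that
\[ \alpha'\bullet\sigma=\tau\bullet\alpha. \]
Both compositions of such pairs are componentwise.
\end{enumerate}
Equivalences in $\bfH\bA$ are called \textbf{horizontal equivalences}, and equivalences in $\cV\bA$ are called \textbf{weakly horizontally invertible squares}.
\end{defn}

The functor $\bfH$ has a left adjoint $\bH$, which views a $2$-category as a double category whose vertical morphisms are identities; thus $\bfH\bH\cB=\cB$. Moreover $\DblCat$ is cartesian closed, and $\cV=\bfH[\vtwo,-]$, where $\vtwo$ is free on one vertical morphism; see \cite[\S2]{FPP} for $\bH\dashv\bfH$ and the internal hom. So $\cV$ has the left adjoint $\bL=\bH(-)\times\vtwo$, and this gives the adjunction in Theorem~\ref{thm:A}.

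\begin{rmk}\label{rmk:conj}
A $2$-cell $(\sigma,\tau)\colon\alpha\Rightarrow\alpha'$ of $\cV\bA$ is invertible exactly when $\sigma$ and $\tau$ are. In that case its defining equation reads
\[ \alpha'=\tau\bullet\alpha\bullet\sigma^{-1}. \]
In particular, if $\sigma$ and $\tau$ are identities, then $\alpha=\alpha'$.
\end{rmk}

\begin{lemma}\label{lem:internal}
The $2$-categories $\cV\bA\rightrightarrows\bfH\bA$ form a category object in $\TwoCat$, naturally in $\bA$, whose image under $U$ is $\bA$.
\end{lemma}

\begin{proof}
Extend the source, target, identity, and composition functors of $\bA$ to $2$-cells by
\[ s(\sigma,\tau)=\sigma,\qquad t(\sigma,\tau)=\tau,\qquad e(\sigma)=(\sigma,\sigma),\qquad m\big((\sigma,\tau),(\tau,\rho)\big)=(\sigma,\rho). \]
For $(\sigma,\tau)\colon\alpha\Rightarrow\alpha'$ and $(\tau,\rho)\colon\beta\Rightarrow\beta'$, the pair $(\sigma,\rho)$ is a $2$-cell $\beta\bullet\alpha\Rightarrow\beta'\bullet\alpha'$, since $\beta'\bullet\alpha'\bullet\sigma=\beta'\bullet\tau\bullet\alpha=\rho\bullet\beta\bullet\alpha$. The formulas only drop or repeat components, so they are $2$-functorial, natural in $\bA$, and satisfy the axioms of a category.
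\end{proof}

\section{Model structure for double categories}\label{sec:MS}

Here we prove Theorem~\ref{thm:A}. Section~\ref{subsec:Lack} states Lack's theorem, Section~\ref{subsec:classes} describes the classes of double functors involved and the transfer criterion, and Section~\ref{subsec:construct} verifies that criterion.

\subsection{Lack model structure on \texorpdfstring{$\TwoCat$}{2Cat}}\label{subsec:Lack}

\begin{defn}
A $2$-functor $F\colon\cA\to\cB$ is a \textbf{biequivalence} if
\begin{enumerate}
\item[(b1)] each object $B$ of $\cB$ admits an equivalence $B\to FA$ for some $A$,
\item[(b2)] each morphism $FA\to FC$ is isomorphic to $Fa$ for some $a\colon A\to C$, and
\item[(b3)] for parallel $a,c$, it maps the $2$-cells $a\Rightarrow c$ bijectively to the $2$-cells $Fa\Rightarrow Fc$.
\end{enumerate}
It is a \textbf{Lack fibration} if
\begin{enumerate}
\item[(f1)] each equivalence $B\to FC$ is the image of an equivalence with target $C$, and
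\item[(f2)] each invertible $2$-cell $b\Rightarrow Fc$ is the image of an invertible $2$-cell with target $c$.
\end{enumerate}
\end{defn}

Let $\Eadj$ be the $2$-category freely generated by an adjoint equivalence $0\to1$, and $\Cinv$ the one freely generated by an invertible $2$-cell. Let
\[ j_1\colon\one\to\Eadj\qquad\text{and}\qquad j_2\colon\two\to\Cinv \]
pick out the target of the adjoint equivalence and of the $2$-cell, respectively.

\begin{thm}[{\cite[\S3]{Lack2Cat}, as corrected in \cite[Theorem 4]{LackBicat}}]\label{thm:Lack}
The biequivalences and Lack fibrations are the weak equivalences and fibrations of a cofibrantly generated model structure on $\TwoCat$, with generating trivial cofibrations $j_1$ and $j_2$.
\end{thm}

\begin{rmk}\label{rmk:unique}
In $\Eadj$ and in $\Cinv$ there is exactly one $2$-cell between any two parallel morphisms, and it is therefore invertible. For $\Cinv$ this is visible. For $\Eadj$, apply (b3) to $\Eadj\to\one$, which is a biequivalence because its section $j_1$ is one.
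\end{rmk}

\subsection{Double biequivalences and double fibrations}\label{subsec:classes}

The next two definitions are those of \cite[\S3.2]{MSV}.

\begin{defn}
A double functor $F\colon\bA\to\bB$ is a \textbf{double biequivalence} if
\begin{enumerate}
\item[(db1)] each object $B$ of $\bB$ admits a horizontal equivalence $B\to FA$ for some $A$,
\item[(db2)] each horizontal morphism $FA\to FC$ is isomorphic in $\bfH\bB$ to $Fa$ for some $a\colon A\to C$,
\item[(db3)] each vertical morphism $v$ of $\bB$ admits a weakly horizontally invertible square $v\to Fu$ for some $u$, and
\item[(db4)] for each boundary $\bd{u}{a}{c}{u'}$ in $\bA$, it maps the squares with this boundary bijectively to those with boundary $\bd{Fu}{Fa}{Fc}{Fu'}$.
\end{enumerate}
\end{defn}

\begin{defn}
A double functor $F\colon\bA\to\bB$ is a \textbf{double fibration} if
\begin{enumerate}
\item[(df1)] each horizontal equivalence $B\to FC$ is the image of one with target $C$,
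\item[(df2)] each invertible $2$-cell $b\Rightarrow Fc$ of $\bfH\bB$ is the image of one with target $c$, and
\item[(df3)] each weakly horizontally invertible square $v\to Fu'$ is the image of one with right side $u'$.
\end{enumerate}
\end{defn}

The following proposition is proved directly from the definitions in Section~\ref{sec:char}.

\begin{prop}\label{prop:char}
A double functor $F$ is a double biequivalence (resp.\ double fibration) if and only if $\bfH F$ and $\cV F$ are both biequivalences (resp.\ Lack fibrations).
\end{prop}

We use Kan's transfer criterion in the following form, where local presentability takes care of the smallness hypothesis.

\begin{thm}[{\cite[Theorem 11.3.2]{Hirschhorn}}]\label{thm:Kan}
Let $\mathcal M$ be a cofibrantly generated model category with generating trivial cofibrations $\mathcal J$. Let $\mathcal N$ be locally presentable, and let $G\colon\mathcal N\to\mathcal M$ have a left adjoint $L$. Suppose that $G$ sends every transfinite composite of pushouts of maps in $L\mathcal J$ to a weak equivalence. Then $\mathcal N$ has the \emph{right-induced} model structure, in which $f$ is a weak equivalence or fibration exactly when $Gf$ is one, and this model structure is cofibrantly generated.
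\end{thm}

\subsection{Constructing the model structure for \texorpdfstring{$\DblCat$}{DblCat}}\label{subsec:construct}

We first define paths in a $2$-category. They only need to form a $1$-category.

\begin{defn}
For a $2$-category $\cA$, the category $\Eq(\cA)$ has as objects the adjoint equivalences $x\colon A_0\to A_1$ in $\cA$, with inverse, unit, and counit as part of the data. A morphism from $x$ to $y\colon B_0\to B_1$ is a triple $(a_0,a_1,\varphi)$ of morphisms $a_i\colon A_i\to B_i$ and an invertible $2$-cell $\varphi\colon ya_0\Rightarrow a_1x$. Composition is by pasting:
\[ (b_0,b_1,\psi)(a_0,a_1,\varphi)=\big(b_0a_0,\;b_1a_1,\;(b_1\varphi)\bullet(\psi a_0)\big). \]
There are functors $P_0,P_1\colon\Eq(\cA)\to U\cA$ and $W\colon U\cA\to\Eq(\cA)$, natural in $\cA$, with $P_iW=\id$. The functor $P_i$ sends $x$ to $A_i$ and $(a_0,a_1,\varphi)$ to $a_i$. The functor $W$ sends an object to its identity adjoint equivalence and $a$ to $(a,a,\id_a)$.
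\end{defn}

An object or morphism of $\Eq(\cA)$ is a finite list of cells of $\cA$ subject to equations, once we list the inverse of each invertible $2$-cell as well. Hence $\Eq\colon\TwoCat\to\Cat$ preserves limits, and in particular it preserves category objects.

\begin{defn}\label{def:path}
The \textbf{double category of paths} $\Path(\bA)$ is the category object
\[ \Eq(\cV\bA)\rightrightarrows\Eq(\bfH\bA) \]
obtained by applying $\Eq$ to that of Lemma~\ref{lem:internal}. The natural transformations $W$, $P_0$, $P_1$ induce double functors $W\colon\bA\to\Path(\bA)$ and $P_0,P_1\colon\Path(\bA)\to\bA$, natural in $\bA$, with $P_iW=\id$.
\end{defn}

Thus the objects and vertical morphisms of $\Path(\bA)$ are the adjoint equivalences in $\bfH\bA$ and in $\cV\bA$. A square from $x$ to $y$ is a triple $(\alpha_0,\alpha_1,(\varphi,\psi))$, where $(\varphi,\psi)\colon y\alpha_0\Rightarrow\alpha_1x$ is an invertible $2$-cell of $\cV\bA$. If $\alpha_i$ has top $a_i$ and bottom $b_i$, then this square has top $(a_0,a_1,\varphi)$ and bottom $(b_0,b_1,\psi)$. The functor $\Path$ preserves products, because $\bfH$, $\cV$, and $\Eq$ do.

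\begin{defn}
We call a double functor $J\colon\bA\to\bB$ a \textbf{strong deformation retract} if there are double functors $R\colon\bB\to\bA$ and $K\colon\bB\to\Path(\bB)$ with
\[ RJ=\id,\qquad P_0K=\id,\qquad P_1K=JR,\qquad KJ=WJ. \]
\end{defn}

\begin{lemma}\label{lem:we}
A strong deformation retract $J\colon\bA\to\bB$ is a double biequivalence, and it is injective on all cells.
\end{lemma}

\begin{proof}
Injectivity follows from $RJ=\id$. For an object $B$ and a vertical morphism $v$ of $\bB$, the adjoint equivalences $KB\colon B\to JRB$ and $Kv\colon v\to JRv$ give (db1) and (db3).

Let $b\colon JA\to JC$ be a horizontal morphism. Since $KJ=WJ$, the source and target of $Kb=(b,JRb,\varphi)$ are identity adjoint equivalences. So $\varphi$ is an invertible $2$-cell $b\Rightarrow JRb$, which gives (db2).

Let $\beta\colon\bd{Ju}{Ja}{Jc}{Ju'}$ be a square. In the same way, $K\beta$ provides a $2$-cell $(\varphi,\psi)\colon\beta\Rightarrow JR\beta$ of $\cV\bB$. The top and bottom of $K\beta$ are $WJa$ and $WJc$, so $\varphi$ and $\psi$ are identities. By Remark~\ref{rmk:conj} we get $\beta=JR\beta$, and $R\beta$ has boundary $\bd{u}{a}{c}{u'}$. Together with injectivity, this gives (db4).
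\end{proof}

\begin{lemma}\label{lem:closure}
If $J\colon\bA\to\bB$ is a strong deformation retract, then so is $J\times\bX$ for any double category $\bX$, and so is any pushout of $J$.
\end{lemma}

\begin{proof}
For $J\times\bX$, use $R\times\bX$ and $K\times W\colon\bB\times\bX\to\Path(\bB)\times\Path(\bX)\cong\Path(\bB\times\bX)$. For a pushout
\[
\begin{tikzcd}
\bA \arrow[r,"F"] \arrow[d,"J"'] & \bA' \arrow[d,"J'"] \\
\bB \arrow[r,"G"'] & \bB',
\end{tikzcd}
\]
define $R'\colon\bB'\to\bA'$ and $K'\colon\bB'\to\Path(\bB')$ by
\[ R'J'=\id,\qquad R'G=FR,\qquad K'J'=WJ',\qquad K'G=\Path(G)K. \]
These prescriptions agree on $\bA$, since $FRJ=F$ and $\Path(G)KJ=WGJ=WJ'F$. The equations $P_0K'=\id$ and $P_1K'=J'R'$ hold after precomposing with $J'$, as $P_iW=\id$. They hold after precomposing with $G$, as $P_0K'G=G$ and $P_1K'G=GJR=J'R'G$.
\end{proof}

\begin{lemma}\label{lem:gen}
The double functors $\bH j_1$ and $\bH j_2$ are strong deformation retracts.
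\end{lemma}

\begin{proof}
Let $j\colon\cA\to\cB$ be $j_1$ or $j_2$, let $r\colon\cB\to\cA$ be its unique retraction, and put $J=\bH j$ and $R=\bH r$. For each object $B$ of $\cB$ we choose an adjoint equivalence $KB\colon B\to jrB$. If $B$ is in the image of $j$, take the identity. The only other case is $0\in\Eadj$, where we take the generating adjoint equivalence $0\to1$.

By Remark~\ref{rmk:unique}, each morphism $b\colon B\to C$ of $\cB$ determines a unique $2$-cell $\varphi_b\colon(KC)\,b\Rightarrow(jrb)(KB)$, and it is invertible. Define $K\colon\bH\cB\to\Path(\bH\cB)$ on vertical morphisms, horizontal morphisms, and squares $\sigma\colon b\Rightarrow b'$ by
\[ Ke_B=e_{KB},\qquad Kb=(b,\,jrb,\,\varphi_b),\qquad K\sigma=\big(\sigma,\,jr\sigma,\,(\varphi_b,\varphi_{b'})\big). \]
We need $(\varphi_b,\varphi_{b'})$ to be a $2$-cell of $\cV\bH\cB$, the assignment $K$ to preserve identities and compositions, and $KJ=WJ$. The first two entries of the triples are given by the double functors $\id$ and $JR$, so only the third entries are in question. There, each requirement is an equation between parallel $2$-cells of $\cB$, and it holds by Remark~\ref{rmk:unique}. By construction, $P_0K=\id$ and $P_1K=JR$.
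\end{proof}

\begin{thm}\label{thm:main}
The model structure on $\DblCat$ right-induced along $\bH\sqcup\bL\dashv(\bfH,\cV)$ from two copies of the Lack model structure exists, and it is cofibrantly generated. Its weak equivalences are the double biequivalences, and its fibrations are the double fibrations.
\end{thm}

\begin{proof}
The product $\TwoCat\times\TwoCat$ is cofibrantly generated, with generating trivial cofibrations $(j,\id_\emptyset)$ and $(\id_\emptyset,j)$ for $j\in\{j_1,j_2\}$. The left adjoint sends these to $\bH j$ and $\bH j\times\vtwo$. By Lemmas~\ref{lem:gen} and~\ref{lem:closure}, every pushout of one of these maps is a strong deformation retract. By Lemma~\ref{lem:we}, it is an injective double biequivalence.

Let $\bA^0\to\bA^1\to\cdots$ be a transfinite sequence of such pushouts. We show by induction that each $\bA^0\to\bA^\xi$ is a double biequivalence. At successor stages, use that double biequivalences compose, by Proposition~\ref{prop:char}. At a limit stage, $\bA^\xi$ is the union of the earlier stages. Each instance of (db1--4) concerns a single cell of $\bA^\xi$, which lies in an earlier stage, where the instance is already solved. Uniqueness in (db4) holds by injectivity.

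By Proposition~\ref{prop:char}, the functor $(\bfH,\cV)$ therefore satisfies the hypothesis of Theorem~\ref{thm:Kan}, and the model structure exists. The same proposition identifies its weak equivalences and fibrations.
\end{proof}

\begin{rmk}
Every double category is fibrant, since identities provide the lifts in (df1--3) for $\bA\to\one$. Note also that we never had to show that $(P_0,P_1)\colon\Path(\bA)\to\bA\times\bA$ is a fibration, or that $W$ is a weak equivalence. These are the two facts for which \cite{MSV} invokes the monoidality of Lack's model structure.
\end{rmk}

\section{Fibrations and weak equivalences}\label{sec:char}

It remains to prove Proposition~\ref{prop:char}. We follow \cite[\S5.1]{MSV}, and use nothing from Section~\ref{subsec:construct}. Fix a double functor $F\colon\bA\to\bB$.

\begin{proof}[Proof of Proposition~\ref{prop:char} for weak equivalences]
Conditions (db1--2) are (b1--2) for $\bfH F$, and (db3) is (b1) for $\cV F$. Assuming these, we show that (db4) holds if and only if $\bfH F$ satisfies (b3) and $\cV F$ satisfies (b2--3).

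Suppose (db4) holds. Taking $u$ and $u'$ to be identities gives (b3) for $\bfH F$. So for parallel $\alpha,\alpha'$ in $\cV\bA$, a $2$-cell $F\alpha\Rightarrow F\alpha'$ is $(F\sigma,F\tau)$ for unique $\sigma$ and $\tau$ between the tops and bottoms of $\alpha$ and $\alpha'$. The squares $\alpha'\bullet\sigma$ and $\tau\bullet\alpha$ have the same boundary and the same image, so they are equal. This is (b3) for $\cV F$. Given a square $\beta\colon\bd{Fu}{b}{d}{Fu'}$, choose invertible $2$-cells $\varphi\colon b\Rightarrow Fa$ and $\psi\colon d\Rightarrow Fc$ by (db2). Then $\beta$ is isomorphic in $\cV\bB$ to $\psi\bullet\beta\bullet\varphi^{-1}$, which is the image of a square $u\to u'$ by (db4). This is (b2) for $\cV F$.

Conversely, let $\beta\colon\bd{Fu}{Fa}{Fc}{Fu'}$ be a square. By (b2) for $\cV F$, there are a square $\alpha\colon\bd{u}{\bar a}{\bar c}{u'}$ and an invertible $2$-cell $F\alpha\Rightarrow\beta$. By (b3) for $\bfH F$, this $2$-cell is $(F\sigma,F\tau)$ for invertible $\sigma\colon\bar a\Rightarrow a$ and $\tau\colon\bar c\Rightarrow c$. Then $\tau\bullet\alpha\bullet\sigma^{-1}$ has boundary $\bd{u}{a}{c}{u'}$, and its image is $\beta$ by Remark~\ref{rmk:conj}. For uniqueness, suppose $\alpha$ and $\alpha'$ have the same boundary and the same image. By (b3) for $\cV F$, the identity of $F\alpha$ lifts to a $2$-cell $\alpha\Rightarrow\alpha'$. Its components are identities by (b3) for $\bfH F$, so $\alpha=\alpha'$.
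\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char} for fibrations]
Conditions (df1--2) are (f1--2) for $\bfH F$, and (df3) is (f1) for $\cV F$. So it suffices to deduce (f2) for $\cV F$ from (df2). Given an invertible $2$-cell $\beta\Rightarrow F\alpha'$ of $\cV\bB$, lift its components to invertible $2$-cells $\sigma$ and $\tau$ whose targets are the top and bottom of $\alpha'$. Put $\alpha=\tau^{-1}\bullet\alpha'\bullet\sigma$. By Remark~\ref{rmk:conj} we have $F\alpha=\beta$, and $(\sigma,\tau)\colon\alpha\Rightarrow\alpha'$ is the required lift.
\end{proof}

\end{document}
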